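# The fluctuation limit of super-Brownian motion with a stable catalyst

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischmann, Mörters and Wachtel studied super-Brownian motion in a smoothed γ-stable medium in dimensions $d>2/\gamma$. They bounded the Laplace transforms of its hydrodynamic fluctuations between those of two different multiples of a $(1+\gamma)$-stable Ornstein–Uhlenbeck process, and left open whether a limit exists. We prove that it exists and identify its constant as an averaged nonlinear capacity. The convergence holds almost surely in the medium, for every tempered initial measure. It follows from a theorem for general media with finite range of dependence, which also gives the scaling limits in the dimensions $3\le d\le 2/\gamma$.

## 1. Introduction

### 1.1 The model

Throughout, $d\ge3$. Let $W$ be standard Brownian motion in $\mathbb R^d$, with heat kernel $p_t$ and semigroup $S_t$. The Green operator $G=\int_0^\infty S_t\,dt$ has kernel $G(x)=\alpha_d^{-1}|x|^{2-d}$, where $\alpha_d=\frac{d-2}{2}|\mathbb S^{d-1}|$. For a space-time function $w$ put
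$$\mathcal Jw(t)=\int_0^tS_{t-s}w(s)\,ds .$$
Let $\mathcal C^+$ be the set of continuous $\varphi\ge0$ with $\varphi(x)\le Ce^{-\lambda|x|}$ for some $C,\lambda>0$. Let $\mathcal M_{\rm tem}$ be the set of measures that integrate $e^{-\lambda|x|}$ for all $\lambda>0$.

Given $0<t_1\le\dots\le t_n=T$ and $\varphi_1,\dots,\varphi_n\in\mathcal C^+$, put
$$\Phi(t)=\sum_{i:\,t_i\ge T-t}S_{t_i-(T-t)}\varphi_i,\qquad 0\le t\le T .$$
Super-Brownian motion $X$ with locally bounded branching rate $\xi\ge0$ is characterized by
$$-\log\mathbb E\exp\Big(-\sum_i\langle X_{t_i},\varphi_i\rangle\Big)=\langle X_0,u(T)\rangle,\qquad u\ge0,\quad u+\mathcal J(\xi u^2)=\Phi. \tag{1}$$
This is the usual log-Laplace equation, iterated by the Markov property; see [3] and [6, §1.3]. The medium $\xi$ will be random, with law $\mathsf P$ and expectation $\mathsf E$. The symbol $\mathbb E$ denotes expectation given the medium.

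For $\gamma\in(0,1)$ let $\nu_\gamma$ be the multiple of $a^{-1-\gamma}da$ on $(0,\infty)$ with $\int(1-e^{-sa})\nu_\gamma(da)=s^\gamma$. Let $\vartheta$ be the indicator of the closed unit ball, and let $\varrho>0$. The **stable medium** is
$$\xi(x)=\varrho\sum_i a_i\,\vartheta(x-z_i),$$
where $(z_i,a_i)$ is a Poisson process of intensity $dz\,\nu_\gamma(da)$. This is the medium $\varrho\Gamma^1$ of [6].

### 1.2 Previous results

For branching particle systems in a medium of finite mean, Dawson, Fleischmann and Gorostiza [4] proved that the hydrodynamic fluctuations are those of the averaged medium. The stable medium has infinite mean. For this medium and $d>2/\gamma$, put
$$X^k_t=k^{-d}X_{k^2t}(k\,\cdot),\qquad X_0^k=\mu,\qquad Y^k_t=k^{\varkappa}(X^k_t-S_t\mu),\qquad \varkappa=\frac{\gamma d-2}{1+\gamma}, \tag{2}$$
and
$$\mathcal L_k=\log\mathbb E\exp\Big(-\sum_i\langle Y^k_{t_i},\varphi_i\rangle\Big),\qquad 
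\mathcal I=\int_0^T\Big\langle S_s\mu,\Big(\sum_{i:\,t_i\ge s}S_{t_i-s}\varphi_i\Big)^{1+\gamma}\Big\rangle ds .$$

The best result known to me is that of Fleischmann, Mörters and Wachtel [6, Theorem 2]. For $d\ge4$ it assumes that $\mu$ has finite energy, which excludes atoms. It states that, in $\mathsf P$-probability,
$$\underline c\,\mathcal I\le\liminf_k\mathcal L_k\le\limsup_k\mathcal L_k\le\overline c\,\mathcal I$$
with constants $0<\underline c<\overline c$. The upper constant is
$$\overline c=\varrho^\gamma\alpha_d\,E_\iota\Big(\int_0^\infty\vartheta(W_s)\,ds\Big)^\gamma,\qquad |\iota|=1 .$$
The authors leave open whether a limit exists and whether it is an Ornstein–Uhlenbeck process [6, Remark 5]. They also expect analogous results for more general media.

For the unsmoothed stable catalyst in $d=1$, Dawson, Fleischmann and Mörters [5] proved a clumping limit whose clump masses are non-Markovian.

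### 1.3 New results

Call $f$ an **obstacle** if it is nonnegative, bounded, measurable and compactly supported. By Lemma 6 below there is a unique $q_f:\mathbb R^d\to[0,1]$ with $q_f=G\big(f(1-q_f)^2\big)$. Define the nonlinear capacity
$$\operatorname{Cap}(f)=\int f(1-q_f)^2\,dx .$$
For the stable medium put
$$c_*=\varrho^\gamma\int_0^\infty\operatorname{Cap}(a\vartheta)\,\nu_\gamma(da)
=\varrho^\gamma\alpha_d\int_0^\infty\big(1-h_a(1)\big)\,\nu_\gamma(da). \tag{3}$$
Here $h_a(|x|)=1-q_{a\vartheta}(x)$, and the second equality is Newton's theorem. Equivalently, $h_a$ is the $[0,1]$-valued solution of
$$h''(s)+\tfrac{d-1}{s}h'(s)=2a\,h(s)^2\quad(0<s<1),\qquad h'(0)=0,\qquad h'(1)=(d-2)(1-h(1)).$$

**Theorem 1 (the fluctuation limit).** *Let $\xi$ be the stable medium, let $d>2/\gamma$, and let $\mu\in\mathcal M_{\rm tem}$ be arbitrary. For $\mathsf P$-almost every medium, simultaneously for all $n$, $t_i$ and $\varphi_i$,*
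$$\lim_{k\to\infty}\mathcal L_k=c_*\,\mathcal I .$$
*Consequently, for almost every medium, the finite-dimensional distributions of $Y^k$ converge to those of the Ornstein–Uhlenbeck process*
$$\langle Y_t,\varphi\rangle=\int_{[0,t]\times\mathbb R^d}S_{t-s}\varphi(x)\,\mathcal Z(ds,dx).$$
*Here $\mathcal Z$ is the stable noise with $\log E\,e^{-\int h\,d\mathcal Z}=c_*\int\langle S_s\mu,h(s)^{1+\gamma}\rangle ds$ for $h\ge0$. Moreover, $\frac34\overline c\le c_*<\overline c$.*

This solves the problem of [6]. It also strengthens the mode of convergence and removes the energy condition. The next theorem covers the remaining dimensions $d\ge3$.

**Theorem 2.** *Let $\xi$ be the stable medium.*

*(a) Let $d\ge3$, $X^k_t=k^{-2/\gamma}X_{k^2t}(k\,\cdot)$ and $X^k_0=\mu\in\mathcal M_{\rm tem}$. For almost every medium, the finite-dimensional distributions of $X^k$ converge to those of super-Brownian motion with branching mechanism $c_*u^{1+\gamma}$. In particular, this is the hydrodynamic limit in the critical dimension $d=2/\gamma$.*

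*(b) Let $3\le d<2/\gamma$ and let $X_0$ be Lebesgue measure. Put $\ell_k=k^{2/(\gamma d)}$ and $\hat X^k_t=\ell_k^{-d}X_{k^2t}(\ell_k\,\cdot)$. Then, in $L^1(\mathsf P)$,*
$$-\log\mathbb E\exp\Big(-\sum_i\langle\hat X^k_{t_i},\varphi_i\rangle\Big)\to\int w(T,x)\,dx,$$
*where $w\ge0$ solves $w(t,x)+c_*\int_0^tw(s,x)^{1+\gamma}ds=\sum_{i:\,t_i\ge T-t}\varphi_i(x)$.*

The limit in (b) is a field of motionless clumps with $(1+\gamma)$-stable continuous-state branching. In contrast to [5], the clump masses are Markovian.

Both theorems follow from a result for general media. For $j\in\mathbb Z^d$ put
$$Q_j=j+[0,1)^d,\qquad b_j(\varepsilon)=\min\big(1,\varepsilon\|\xi\|_{L^\infty(Q_j)}\big).$$
We make two assumptions.

**(H1)** The field $\xi\ge0$ is jointly measurable and locally bounded, and its law is invariant under $\mathbb Z^d$-shifts. There is $r<\infty$ such that its restrictions to $\bigcup_{j\in J}Q_j$ and $\bigcup_{j\in J'}Q_j$ are independent whenever $\operatorname{dist}(J,J')>r$.

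**(H2)** There is a function $\Psi>0$, regularly varying at $0$ with index $\gamma\in(0,1]$, such that $\mathsf E\,b_0(\varepsilon)=O(\Psi(\varepsilon))$ and, for each $L\in\mathbb N$, the limit
$$c_L=\lim_{\varepsilon\downarrow0}\frac{\mathsf E\operatorname{Cap}(\varepsilon\xi1_{[0,L)^d})}{L^d\,\Psi(\varepsilon)}$$
exists.

Capacity is monotone and subadditive (Lemma 6). Covering a large cube by cubes of side $L$ therefore gives $\limsup_{L'}c_{L'}\le c_L$. Hence $c_*:=\lim_Lc_L$ exists. Proposition 4 shows that this agrees with (3) for the stable medium.

**Theorem 3 (general media).** *Assume (H1) and (H2). Let $\varepsilon_k$ be regularly varying in the real parameter $k$ with index $-\beta$, where $0<\beta<d/\gamma$. Suppose that $\sigma_k:=k^2\Psi(\varepsilon_k)\to\sigma\in[0,\infty)$. Let*
$$X^k_t=\varepsilon_k\sigma_kX_{k^2t}(k\,\cdot),\qquad X_0^k=\mu\in\mathcal M_{\rm tem},\qquad Y^k_t=\sigma_k^{-1}(X^k_t-S_t\mu).$$
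*Then for almost every medium, simultaneously for all $n$, $t_i$ and $\varphi_i$,*
$$\log\mathbb E\exp\Big(-\sum_i\langle Y^k_{t_i},\varphi_i\rangle\Big)\to c_*\big\langle\mu,\mathcal J(U^{1+\gamma})(T)\big\rangle,$$
*where $U$ is the unique bounded nonnegative solution of*
$$U+\sigma c_*\,\mathcal J(U^{1+\gamma})=\Phi. \tag{4}$$

**Proposition 4 (examples).** *Let $g$ be an obstacle. Let $\nu$ be a measure on $(0,\infty)$ with $\int(1\wedge a)\,\nu(da)<\infty$, whose tail $\bar\nu(a)=\nu(a,\infty)$ is regularly varying at infinity with index $-\gamma\in(-1,0)$. Let $\xi=\sum_ia_i\,g(\cdot-z_i)$, where either*

- *$(z_i,a_i)$ is a Poisson process of intensity $dz\,\nu(da)$, or*
- *$(z_i)$ enumerates $\mathbb Z^d$ and the $a_i$ are i.i.d. with law $\nu$.*

*Then (H1) and (H2) hold with*
$$\Psi(\varepsilon)=\bar\nu(1/\varepsilon),\qquad c_*=\gamma\int_0^\infty\operatorname{Cap}(ag)\,a^{-1-\gamma}da .$$

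**Method.** The bounds in [6] come from linearizing (1). We keep the nonlinearity and treat the rare high peaks of $\xi$ as separate obstacles. An obstacle $f$ placed in a field of height $\theta$ absorbs mass at rate $\theta\operatorname{Cap}(\theta f)$. Averaging this rate over the medium produces $c_*\theta^{1+\gamma}$.

The idea that sparse obstacles act through their capacities is that of the "strange term" of Cioranescu and Murat [2]; see [8] for random holes. Describing each obstacle through the field created by all the others goes back to Foldy [7]. No results from these papers are used. Standard facts on regular variation are from [1].

## 2. One obstacle

**Lemma 5 (comparison).**

*(a) Let $v(t)=S_tv_0+\mathcal J\rho(t)$, with $v_0$ bounded and continuous and $\rho$ bounded and measurable. If $\rho\le0$ on $\{v>0\}$, then $v(t)\le S_tv_0^+$.*

*(b) Let $v=c+G\rho$, with $c\le0$ and $\rho$ bounded, measurable and compactly supported. If $\rho\le0$ on $\{v>0\}$, then $v\le0$.*

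*Proof.* (a) The function $v$ is continuous. The process $v(t-s,W_s)+\int_0^s\rho(t-s',W_{s'})\,ds'$, $0\le s\le t$, is a bounded martingale. Stop it at $\tau=t\wedge\inf\{s:v(t-s,W_s)\le0\}$. At time $\tau$ the integral is nonpositive, and $v(t-\tau,W_\tau)\le v_0^+(W_t)$. Take expectations.

(b) We have $v=S_tv+\mathcal J\rho(t)$, so $v\le S_tv^+$ by (a). The right side tends to $0$ as $t\to\infty$, because $v^+$ vanishes at infinity. ∎

**Lemma 6 (capacity).** *For each obstacle $f$, the function $q_f$ exists, is unique and is continuous. Moreover:*

*(a) $q_f$ and $\operatorname{Cap}(f)$ are nondecreasing in $f$. If an obstacle $f$ is a finite or countable sum of obstacles $f_i$, then $\operatorname{Cap}(f)\le\sum_i\operatorname{Cap}(f_i)$. Also $|\operatorname{Cap}f-\operatorname{Cap}g|\le\|f-g\|_1$.*

*(b) If $f^{(k)}(x)=k^2f(kx)$, then $q_{f^{(k)}}(x)=q_f(kx)$ and $\operatorname{Cap}(f^{(k)})=k^{2-d}\operatorname{Cap}(f)$.*

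*(c) If $f$ vanishes outside $Q_j$ and $b=\min(1,\|f\|_\infty)$, then $\operatorname{Cap}(f)\le C_db$ and $q_f(x)\le C_db(1+|x-j|)^{2-d}$.*

*(d) For $\theta\ge0$ put $q^\theta=\theta q_{\theta f}$ and $\rho^\theta=f(\theta-q^\theta)^2$. Then $q^\theta=G\rho^\theta$ and $\int\rho^\theta=\theta\operatorname{Cap}(\theta f)$. For $\theta\le\theta'$,*
$$\rho^\theta\le\rho^{\theta'},\qquad \int(\rho^{\theta'}-\rho^\theta)\le2(\theta'-\theta)\operatorname{Cap}(\theta'f).$$

*Proof.* The map $q\mapsto G(f(1-q)_+^2)$ sends the closed convex set $\{q\in C_0(\mathbb R^d):0\le q\le Gf\}$ continuously into itself. Its image is uniformly Lipschitz and dominated by $Gf$, hence relatively compact. Schauder's theorem gives a fixed point $q$. Lemma 5(b), applied to $q-1$, gives $q\le1$.

If $f\le g$ and $q_f,q_g$ are any corresponding solutions, Lemma 5(b) applies to $q_f-q_g$. This gives $q_f\le q_g$, and in particular uniqueness.

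(a) Monotonicity of capacity follows from $\operatorname{Cap}(f)=\lim_{|x|\to\infty}q_f(x)/G(x)$. Subadditivity follows from $f(1-q_f)^2\le\sum_if_i(1-q_{f_i})^2$. Together they give $\operatorname{Cap}f\le\operatorname{Cap}g+\operatorname{Cap}|f-g|\le\operatorname{Cap}g+\|f-g\|_1$.

(b) This is a change of variables.

(c) We have $q_f\le\min(1,Gf)\le C_db$. For $|x-j|\ge2\sqrt d$, the value $q_f(x)$ lies between two dimensional constants times $\operatorname{Cap}(f)|x-j|^{2-d}$. Taking $|x-j|=2\sqrt d$ bounds the capacity, and the bound on $q_f$ follows.

(d) The two identities follow from the definitions. Apply Lemma 5(b) to
$$(\theta-q^\theta)-(\theta'-q^{\theta'})=\theta-\theta'+G(\rho^{\theta'}-\rho^\theta).$$
It gives $0\le\theta-q^\theta\le\theta'-q^{\theta'}$, so $\rho^\theta\le\rho^{\theta'}$. By (a),
$$\rho^\theta=\theta^2f(1-q_{\theta f})^2\ge(\theta/\theta')^2\rho^{\theta'} .$$
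Now use $1-(\theta/\theta')^2\le2(\theta'-\theta)/\theta'$. ∎

The next lemma is the key estimate. Its constant does not depend on the height or shape of the obstacle.

**Lemma 7 (absorption rate).** *Let $f$ be an obstacle vanishing outside a set $B$ that lies in a ball of radius $\ell$. Let $U\ge0$ be bounded and measurable on $[0,T]\times\mathbb R^d$. Put*
$$A=\mathcal J(fU^2),\qquad Z=U+A,$$
*and suppose that $Z\le M$ on $[0,T]\times B$.*

*(a) For all $t\le T$, $A(t)\le Mq_{Mf}$.*

*(b) Let $I\subset[0,T]$ be a closed interval with $|I|\ge\ell^2$, and let $\theta\in[0,M]$. If $|Z-\theta|\le\omega$ on $I\times B$, then*
$$\Big|\frac1{|I|}\int_I\!\int fU^2\,dx\,dt-\theta\operatorname{Cap}(\theta f)\Big|\le C_d\operatorname{Cap}(Mf)\big(\omega+M\ell|I|^{-1/2}\big).$$

*Proof.* We use the notation of Lemma 6(d).

(a) We have $A(t)-q^M=S_t(-q^M)+\mathcal J(fU^2-\rho^M)(t)$. At points of $B$ where $A>q^M$, we have $0\le U=Z-A<M-q^M$. The source term is therefore nonpositive on $\{A>q^M\}$, and Lemma 5(a) applies.

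(b) Let $I=[a,a']$, $\theta_-=(\theta-\omega)_+$ and $\theta_+=\min(M,\theta+\omega)$. Then $\theta_-\le Z\le\theta_+$ on $I\times B$. On this set, $A>q^{\theta_+}$ implies $fU^2\le\rho^{\theta_+}$, and $A<q^{\theta_-}$ implies $fU^2\ge\rho^{\theta_-}$.

Apply Lemma 5(a), starting at time $a$, to $A-q^{\theta_+}$ and to $q^{\theta_-}-A$. Both are at most $q^M$ at time $a$. Since $q^{\theta_-}\le q^\theta\le q^{\theta_+}$, we get
$$|A(a+t)-q^\theta|\le G(\rho^{\theta_+}-\rho^{\theta_-})+S_tG\rho^M,\qquad 0\le t\le|I|. \tag{5}$$

Fix $\chi_0\in C_c^\infty$ with $0\le\chi_0\le1$ and $\chi_0=1$ on the closed unit ball. Let $\chi$ be a translate of $\chi_0(\cdot/\ell)$ that equals $1$ on $B$. Testing the equations for $A$ and $q^\theta$ against $\chi$ gives
$$\int_I\!\int fU^2-|I|\,\theta\operatorname{Cap}(\theta f)=\langle A(a')-A(a),\chi\rangle-\frac12\int_I\langle A(t)-q^\theta,\Delta\chi\rangle\,dt. \tag{6}$$
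By scaling and $d\ge3$,
$$\|G\chi\|_\infty\le C_d\ell^2,\qquad \big\|GS_t|\Delta\chi|\big\|_\infty\le C_d\min\big(1,\ell t^{-1/2}\big).$$
We use these bounds together with $\langle G\rho,\psi\rangle\le\|\rho\|_1\|G\psi\|_\infty$ for $\rho,\psi\ge0$.

By (a), the first term on the right of (6) is at most $C_d\ell^2M\operatorname{Cap}(Mf)$ in absolute value. By (5) and Lemma 6(d), the second is at most $C_d\operatorname{Cap}(Mf)(\omega|I|+M\ell|I|^{1/2})$ in absolute value. Divide by $|I|\ge\ell^2$. ∎

## 3. Almost sure properties of the medium

Assume the hypotheses of Theorem 3. Write $b_j=b_j(\varepsilon_k)$ and
$$N_k=k^d\Psi(\varepsilon_k)=k^{d-2}\sigma_k .$$
This is regularly varying with index $d-\beta\gamma>0$. Fix $\eta>0$ with $2d\eta<d-\beta\gamma$.

For $L\in\mathbb N$, the **blocks** are the cubes $B_z=z+[0,L)^d$, $z\in L\mathbb Z^d$. Let $\partial_L$ be the set of $j\in\mathbb Z^d$ within distance $r$ of a lattice point of another block. This periodic set has density at most $C/L$. For $0<\delta\le1$ put
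$$R_k^\delta(x)=\frac1{\sigma_k}\sum_{|i-kx|\le\delta k}\frac{b_i}{(1+|i-kx|)^{d-2}},\qquad
\tilde R_k^\delta(j)=\frac1{\sigma_k}\sum_{r<|i-j|\le\delta k}\frac{b_i}{(1+|i-j|)^{d-2}} ,$$
where the sums are over $i\in\mathbb Z^d$.

**Lemma 8.** *Fix $\mu\in\mathcal M_{\rm tem}$. Almost surely, the following hold for all $L\in\mathbb N$, $\theta\ge0$, $\lambda>0$, $\delta\in(0,1]$ and closed axis-parallel cubes $D$. The constant $C$ does not depend on these parameters.*

**(E1)** $\displaystyle N_k^{-1}\sum_{z\in L\mathbb Z^d\cap kD}\operatorname{Cap}(\theta\varepsilon_k\xi1_{B_z})\to c_L\theta^\gamma|D|$.

**(E2)** $\displaystyle\limsup_kN_k^{-1}\sum_{j\in\partial_L\cap kD}b_j\le C|D|/L$.

**(E3)** *For all large $k$, all $x\in\mathbb R^d$ and all $s\in[k^{-\eta},1]$,* $\displaystyle N_k^{-1}\sum_{|j-kx|\le sk}b_j\le Cs^d(1+|x|)^d$.

**(E4)** $\displaystyle\limsup_kN_k^{-1}\sum_{j\in kD}b_j\tilde R_k^\delta(j)\le C_D\,\delta^2$.

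**(E5)** $\displaystyle\limsup_k\int e^{-\lambda|x|}R_k^\delta(x)\,\mu(dx)\le C_{\lambda,\mu}\,\delta^2$.

*Proof.* Let $K$ run through large powers of $2$. By the uniform convergence theorem for regularly varying functions, for $k\in[K,2K]$ we have $\varepsilon_k\le2\varepsilon_K$, $N_k\asymp N_K$ and $\sigma_k\asymp\sigma_K$. Hence
$$b_j\le\bar b_j:=b_j(2\varepsilon_K),\qquad \mathsf E\,\bar b_j\le CN_KK^{-d}.$$

We use the following fact repeatedly. Suppose that variables $w_j\ge0$ are uniformly bounded and that each is independent of all but a bounded number of the others. Then $\operatorname{Var}\sum w_j\le C\,\mathsf E\sum w_j$, because $\operatorname{Cov}(w_i,w_j)\le\frac12\mathsf E(w_i^2+w_j^2)$.

*(E1) and (E2).* Let $\Sigma_k(\theta,D)$ be the left side of (E1). By (H2), $\mathsf E\Sigma_K(\theta,D)\to c_L\theta^\gamma|D|$. By Lemma 6 the capacities in the sum are bounded by $CL^d$, so the variance is $O(1/N_K)$. This is summable over $K$.

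Chebyshev's inequality and Borel–Cantelli give almost sure convergence along powers of $2$, for rational $\theta$ and cubes with rational corners. Since $\Sigma_K$ is monotone in $\theta$ and $D$, it follows that
$$\Sigma_K(\theta_K,s_KD)\to c_L\theta^\gamma s^d|D|$$
for every cube $D$, whenever $\theta_K\to\theta\ge0$ and $s_K\to s>0$.

Now take any sequence $k\to\infty$ and write $k=s_kK$ with $s_k\in[1,2)$. Passing to a subsequence, assume $s_k\to s$. Then $\varepsilon_k/\varepsilon_K\to s^{-\beta}$ and $N_k/N_K\to s^{d-\beta\gamma}$. Therefore
$$\Sigma_k(\theta,D)=\frac{N_K}{N_k}\,\Sigma_K\Big(\frac{\theta\varepsilon_k}{\varepsilon_K},s_kD\Big)\to c_L\theta^\gamma|D| .$$
This proves (E1). The same argument proves (E2), starting from $N_K^{-1}\sum_{j\in\partial_L\cap KD}\bar b_j$. This sum has mean at most $C|D|/L+o(1)$ and variance $O(1/N_K)$.

*(E3).* For $m\in\mathbb Z^d$, let $H_m$ be the sum of $\bar b_j$ over the cube $K^{1-\eta}(m+[0,1)^d)$. Its mean and variance are at most $C_0N_KK^{-\eta d}$. By Chebyshev's inequality,
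$$\sum_m\mathsf P\Big(H_m>2C_0N_KK^{-\eta d}(1+K^{-\eta}|m|)^d\Big)\le\frac{CK^{\eta d}}{N_K}\sum_m(1+K^{-\eta}|m|)^{-2d}\le\frac{CK^{2\eta d}}{N_K}.$$
This is summable over $K$, so almost surely none of these events occurs for large $K$. The ball in (E3) is covered by at most $C(sK^\eta)^d$ of these cubes, each with $K^{-\eta}|m|\le C(1+|x|)$. This gives (E3).

*(E4) and (E5).* Split the sums defining $R^\delta_k$ and $\tilde R^\delta_k$ at distance $k^{1-\eta}$.

By (E3), a shell $sk/2<|i-kx|\le sk$ with $k^{-\eta}\le s\le1$ contributes at most $Cs^2(1+|x|)^d$. Summing over $s=\delta,\delta/2,\dots$, the terms at distance greater than $k^{1-\eta}$ contribute at most $C\delta^2(1+|x|)^d$. For $\tilde R^\delta_k(j)$ take $x=j/k$. These terms therefore satisfy (E5), and they satisfy (E4) by another use of (E3). It remains to show that the short-distance terms tend to zero almost surely.

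For (E4), we may replace $D$ by a ball of integer radius $m$ about $0$. For all $k\in[K,2K]$, the short-distance part is at most
$$\frac{C}{N_K\sigma_K}\sum_{|j|\le2mK}\ \sum_{r<|i-j|\le2K^{1-\eta}}\frac{\bar b_i\bar b_j}{(1+|i-j|)^{d-2}} .$$
Here $\bar b_i$ and $\bar b_j$ are independent. The expectation is thus at most
$$C_m(N_K\sigma_K)^{-1}K^d\,(N_KK^{-d})^2K^{2-2\eta}=C_mK^{-2\eta},$$
which is summable over $K$.

For (E5), let $d_i(x)$ be the distance from $i$ to the segment $\{kx:K\le k\le2K\}$. For all $k\in[K,2K]$, the short-distance part of $R_k^\delta(x)$ is at most
$$\frac C{\sigma_K}\sum_{i:\ d_i(x)\le2K^{1-\eta}}\frac{\bar b_i}{(1+d_i(x))^{d-2}} .$$
For $s\ge1$, at most $C(K|x|s^{d-1}+s^d)$ lattice points satisfy $d_i(x)\le s$. Summing over dyadic $s$, the expectation is at most
$$CK^{-2}\big(K^{2-\eta}|x|+K^{2-2\eta}\big)\le C(1+|x|)K^{-\eta}.$$
Integrate against $e^{-|x|/m}\mu(dx)$ for $m\in\mathbb N$, and sum over $K$. The result is finite, so the integrals tend to zero almost surely. ∎

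## 4. Proof of Theorem 3

Fix a medium satisfying (E1)–(E5). The rest of the argument is deterministic.

Fix the $t_i$ and $\varphi_i$. Choose $M\ge1$ and $\lambda>0$ with $\Phi(t,x)\le Me^{-\lambda|x|}$ on $[0,T]\times\mathbb R^d$. Constants may depend on these data. They do not depend on $k$, and dependence on $\delta$, $L$ or $D$ is shown by subscripts.

Apply (1) at times $k^2t_i$ with test functions $\varepsilon_k\varphi_i(\cdot/k)$, and put
$$U_k(t,x)=\varepsilon_k^{-1}u(k^2t,kx),\qquad V_k(x)=k^2\varepsilon_k\xi(kx),\qquad \Lambda_k=\sigma_k^{-1}V_kU_k^2 .$$
Brownian scaling gives
$$U_k+\sigma_k\mathcal J\Lambda_k=\Phi \tag{7}$$
and
$$\log\mathbb E\exp\Big(-\sum_i\langle Y^k_{t_i},\varphi_i\rangle\Big)=\sigma_k^{-1}\langle\mu,\Phi(T)-U_k(T)\rangle=\langle\mu,\mathcal J\Lambda_k(T)\rangle. \tag{8}$$

For a bounded Borel set $B$, we apply Lemma 7 with $f=V_k1_{B/k}$ and $U=U_k$. The function $Z$ of that lemma is then
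$$Z_B=\Phi-\sigma_k\mathcal J\big(\Lambda_k1_{(B/k)^c}\big),\qquad 0\le Z_B\le\Phi. \tag{9}$$

### Step 1. A priori bounds and compactness

Take $B=Q_j$. In Lemma 7 use the bound $M_j=\sup_{x\in Q_j/k}Me^{-\lambda|x|}$ in place of $M$. Lemma 7(a) and Lemma 6(a)–(c) give
$$\sigma_k\,\mathcal J(\Lambda_k1_{Q_j/k})(t,x)\le Ce^{-\lambda|j|/k}\,b_j\,(1+|kx-j|)^{2-d}. \tag{10}$$
Lemma 7(b), with $\theta=0$ and $\omega=M_j$, gives
$$\int_I\int_{Q_j/k}\Lambda_k\le C|I|\,N_k^{-1}e^{-\lambda|j|/k}\,b_j\qquad\text{if }|I|\ge dk^{-2}. \tag{11}$$
By (11) and (E3) with $s=1$, for large $k$,
$$\int_0^T\!\!\int e^{\lambda|y|/2}\Lambda_k(t,y)\,dy\,dt\le C. \tag{12}$$

So every sequence $k\to\infty$ has a subsequence along which the measures $\Lambda_k\,dt\,dy$ converge weakly on $[0,T]\times\mathbb R^d$. We work along such a subsequence. By (11) and (E3) with small $s$, the limit has a density $\Lambda$, and
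$$0\le\Lambda(t,y)\le Ce^{-\lambda|y|/2}. \tag{13}$$

### Step 2. Passing to the limit in (8)

For $0<\delta\le1$, choose a continuous $\zeta_\delta:\mathbb R^d\to[0,1]$ that equals $0$ for $|x|\le\delta/4$ and $1$ for $|x|\ge\delta/2$. Let $\mathcal J^\delta$ be defined like $\mathcal J$, but with the kernel
$$p^\delta(t,x)=1_{\{t>0\}}\,p_t(x)\zeta_\delta(x).$$
On $[-T,T]\times\mathbb R^d$ this kernel is uniformly continuous and bounded by $C_\delta e^{-|x|^2/4T}$. By (12), the functions $\mathcal J^\delta\Lambda_k$ are equicontinuous. Hence
$$\mathcal J^\delta\Lambda_k\to\mathcal J^\delta\Lambda\quad\text{locally uniformly on }[0,T]\times\mathbb R^d. \tag{14}$$
The function $(s,y)\mapsto\int p^\delta(T-s,x-y)\,\mu(dx)$ is continuous and is $O(e^{\lambda|y|/4})$, since $\mu$ is tempered. So (12) also gives
$$\langle\mu,\mathcal J^\delta\Lambda_k(T)\rangle\to\langle\mu,\mathcal J^\delta\Lambda(T)\rangle .$$

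For the remainders, (13) gives
$$0\le(\mathcal J-\mathcal J^\delta)\Lambda(t,x)\le Ce^{-\lambda|x|/2}\int_{|y|\le\delta}G(y)\,dy\le C\delta^2e^{-\lambda|x|/2}. \tag{15}$$
Summing (10) over the cells within distance $\delta/2$ of $x$ gives, for large $k$,
$$0\le(\mathcal J-\mathcal J^\delta)\Lambda_k(t,x)\le Ce^{-\lambda|x|}R^\delta_k(x).$$
Using (E5) and letting $\delta\to0$, we conclude that
$$\langle\mu,\mathcal J\Lambda_k(T)\rangle\to\langle\mu,\mathcal J\Lambda(T)\rangle. \tag{16}$$

Define $U=\Phi-\sigma\mathcal J\Lambda$. By (7), $\sigma_k\mathcal J^\delta\Lambda_k\le\Phi$. So (14) and (15) give $0\le U\le M$. Since $\Lambda$ is bounded, $U$ is continuous except at the times $T-t_i$.

### Step 3. Identification of Λ

We show that $\Lambda=c_*U^{1+\gamma}$ almost everywhere.

Let $(t_0,x_0)\in(0,T)\times\mathbb R^d$ be a Lebesgue point of $\Lambda$ and a continuity point of $U$. Let $I\times D$ be a small closed space-time cube centred there. Let $D'$ be the cube concentric with $D$ of twice the side. Put
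$$\theta=U(t_0,x_0),\qquad \omega=\sup_{I\times D'}|U-\theta| .$$

Fix $L$ and $\delta$. Consider the blocks $B_z$ with $z\in L\mathbb Z^d\cap kD$; all sums over $z$ below are over these blocks. For large $k$, each $B_z/k$ lies in $D'$ and has diameter at most $\delta/4$. Thus $\mathcal J^\delta(\Lambda_k1_{B_z/k})$ vanishes on $B_z/k$, and on this set (9) becomes
$$Z_{B_z}=\Phi-\sigma_k\mathcal J^\delta\Lambda_k-\sigma_k(\mathcal J-\mathcal J^\delta)\big(\Lambda_k1_{(B_z/k)^c}\big).$$
Put
$$e_z=\sup_{I\times B_z/k}\sigma_k(\mathcal J-\mathcal J^\delta)\big(\Lambda_k1_{(B_z/k)^c}\big).$$
By (14) and (15),
$$\sup_{I\times B_z/k}|Z_{B_z}-\theta|\le\omega+C\delta^2+o(1)+e_z,$$
where $o(1)\to0$ as $k\to\infty$, uniformly in $z$.

Apply Lemma 7(b) with $\ell=\sqrt d\,L/k$ and divide by $\sigma_k$. By Lemma 6, $\operatorname{Cap}(MV_k1_{B_z/k})\le Ck^{2-d}\sum_{j\in B_z}b_j$. We obtain
$$\Big|\frac1{|I|}\int_I\int_{B_z/k}\Lambda_k-\frac{\theta\operatorname{Cap}(\theta\varepsilon_k\xi1_{B_z})}{N_k}\Big|\le\frac C{N_k}\sum_{j\in B_z}b_j\big(\omega+\delta^2+o(1)+e_z\big). \tag{17}$$
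The constant $C$ does not depend on $L$.

We bound the terms $b_je_z$ in two ways.

- If $j\in\partial_L$, we use $e_z\le M$, which follows from (7).
- If $j\in B_z\setminus\partial_L$, every cell $Q_i$ that contributes to $e_z$ satisfies $r<|i-j|\le\delta k$. For $x\in B_z/k$ we also have $1+|i-j|\le C_L(1+|kx-i|)$. So (10) gives $e_z\le C_L\sigma_k\tilde R^\delta_k(j)$.

Since $\sigma_k$ is bounded, (E2) and (E4), applied to $D'$, give
$$\limsup_k\frac1{N_k}\sum_z\sum_{j\in B_z}b_je_z\le\frac{C|D|}L+C_{L,D}\,\delta^2 .$$

Now sum (17) over $z$ and let $k\to\infty$. The union of the sets $B_z/k$ differs from $D$ only within distance $\sqrt d\,L/k$ of $\partial D$, and the limit measure is absolutely continuous. So the sum of the integrals converges to $\int_{I\times D}\Lambda$. Using (E1) and (E3), we find
$$\Big|\frac1{|I|}\int_{I\times D}\Lambda-c_L\theta^{1+\gamma}|D|\Big|\le C(1+|x_0|)^d|D|(\omega+\delta^2)+\frac{C|D|}L+C_{L,D}\,\delta^2 .$$
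Let $\delta\to0$ and then $L\to\infty$. This gives
$$\Big|\frac1{|I||D|}\int_{I\times D}\Lambda-c_*\theta^{1+\gamma}\Big|\le C(1+|x_0|)^d\,\omega .$$
As the cube shrinks to $(t_0,x_0)$, we have $\omega\to0$. Hence $\Lambda(t_0,x_0)=c_*U(t_0,x_0)^{1+\gamma}$.

### Step 4. Conclusion

By Step 3, $U$ solves (4). Bounded nonnegative solutions of (4) are unique by Gronwall's lemma, because $u\mapsto u^{1+\gamma}$ is locally Lipschitz. So the limit in (16) equals $c_*\langle\mu,\mathcal J(U^{1+\gamma})(T)\rangle$, whichever subsequence was chosen. With (8), this proves Theorem 3. ∎

## 5. Applications

### Proof of Proposition 4

Condition (H1) holds because $g$ is bounded with compact support and the $a_i$ are locally summable.

Let $h$ be piecewise continuous with $0\le h(a)\le C(1\wedge a)$. Then
$$\frac1{\Psi(\varepsilon)}\int h(\varepsilon a)\,\nu(da)\to\gamma\int_0^\infty h(a)\,a^{-1-\gamma}da. \tag{18}$$
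Indeed, for fixed $s>0$, the part with $\varepsilon a>s$ converges by regular variation of $\bar\nu$. By Karamata's theorem, the rest of the integral is at most
$$C\varepsilon\int_0^{s/\varepsilon}\bar\nu(a)\,da\sim\frac{C}{1-\gamma}\,s^{1-\gamma}\,\Psi(\varepsilon).$$
Letting $s\to0$ proves (18). In particular,
$$\mathsf E\,b_0(\varepsilon)\le C\int(1\wedge\varepsilon a)\,\nu(da)=O(\Psi(\varepsilon)).$$

Let $B=[0,L)^d$. Let $m$ be Lebesgue measure in the Poisson case and counting measure on $\mathbb Z^d$ in the lattice case. Put
$$H_L(a)=\int\operatorname{Cap}\big(a\,g(\cdot-z)1_B\big)\,m(dz).$$
Only $z$ in a bounded set $\mathcal A$ contribute. By Lemma 6, $H_L$ is continuous and $H_L(a)\le C_L(1\wedge a)$. Subadditivity gives
$$\mathsf E\operatorname{Cap}(\varepsilon\xi1_B)\le\int H_L(\varepsilon a)\,\nu(da).$$

For a lower bound, fix $s>0$. Restrict to the event that exactly one index $i$ has $z_i\in\mathcal A$ and $\varepsilon a_i>s$, and keep only that term of $\xi$. Since $\bar\nu(s/\varepsilon)\to0$, monotonicity gives
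$$\mathsf E\operatorname{Cap}(\varepsilon\xi1_B)\ge(1-o(1))\int_{\{\varepsilon a>s\}}H_L(\varepsilon a)\,\nu(da).$$
By (18), and then letting $s\to0$, the limit in (H2) exists and equals
$$c_L=L^{-d}\,\gamma\int_0^\infty H_L(a)\,a^{-1-\gamma}da .$$

The integrand defining $H_L(a)$ equals $\operatorname{Cap}(ag)$ when $g(\cdot-z)$ is supported in $B$. For the remaining contributing $z$, which have $m$-measure $O(L^{d-1})$, it lies between $0$ and $\operatorname{Cap}(ag)$. Thus $H_L(a)=(L^d+O(L^{d-1}))\operatorname{Cap}(ag)$ uniformly in $a$. The formula for $c_*$ follows. ∎

For the stable medium take $g=\varrho\vartheta$ and $\nu=\nu_\gamma$. After multiplying $\Psi$ by a constant, (H2) holds with $\Psi(\varepsilon)=\varepsilon^\gamma$, and $c_*$ is then given by (3).

### Proof of Theorem 1

Take $\varepsilon_k=k^{-\beta}$ with $\beta=(d+2)/(1+\gamma)$. Then $\beta<d/\gamma$, because $2\gamma<d$. Also $\sigma_k=k^{-\varkappa}\to0$ and $\varepsilon_k\sigma_k=k^{-d}$. So the scaling of Theorem 3 is exactly (2). Since $\sigma=0$, we have $U=\Phi$, and
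$$\mathcal L_k\to c_*\langle\mu,\mathcal J(\Phi^{1+\gamma})(T)\rangle=c_*\mathcal I .$$

*Convergence in law.* Let $m_k$ and $m$ be the laws of $(\langle Y^k_{t_i},\varphi_i\rangle)_i$ and $(\langle Y_{t_i},\varphi_i\rangle)_i$. Replacing $\varphi_i$ by $\theta_i\varphi_i$ shows that their Laplace transforms converge on $(0,\infty)^n$. So the finite measures $e^{-\sum y_i}m_k(dy)$ have moment generating functions that converge near $0$. They therefore converge weakly to $e^{-\sum y_i}m(dy)$. Hence $m_k\to m$ vaguely, and thus weakly, because $m$ is a probability measure. Signed test functions are handled by taking positive and negative parts.

*Comparison with $\overline c$.* Write $q=q_{a\vartheta}$ and
$$\tilde q(x)=1-E_x\exp\Big(-a\int_0^\infty\vartheta(W_s)\,ds\Big).$$
By the Feynman–Kac formula, $\tilde q=G(a\vartheta(1-\tilde q))$. By the definition of $\nu_\gamma$ and by (3),
$$\overline c=\varrho^\gamma\alpha_d\int\tilde q(\iota)\,\nu_\gamma(da),\qquad c_*=\varrho^\gamma\alpha_d\int q(\iota)\,\nu_\gamma(da).$$
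Since $\frac34-q\le(1-q)^2\le1-q$, Lemma 5(b) applies to both $\frac34\tilde q-q$ and $q-\tilde q$. Hence $\frac34\tilde q\le q\le\tilde q$.

Finally, as $a\to0$, both $q$ and $\tilde q$ equal $aG\vartheta+O(a^2)$ uniformly. By Newton's theorem,
$$\alpha_d\big(\tilde q(\iota)-q(\iota)\big)=a\int\vartheta\,\big[(1-\tilde q)-(1-q)^2\big]=a^2\langle\vartheta,G\vartheta\rangle+O(a^3).$$
This is positive for small $a$, so $\frac34\overline c\le c_*<\overline c$. ∎

### Proof of Theorem 2

(a) Take $\varepsilon_k=k^{-2/\gamma}$, so that $\sigma_k=1$. The condition $\beta<d/\gamma$ holds because $d>2$. By Theorem 3 and (4),
$$-\log\mathbb E\exp\Big(-\sum_i\langle X^k_{t_i},\varphi_i\rangle\Big)\to\langle\mu,U(T)\rangle,\qquad U+c_*\mathcal J(U^{1+\gamma})=\Phi .$$
This is the log-Laplace functional of the stated superprocess.

(b) Keep $\varepsilon_k=k^{-2/\gamma}=\ell_k^{-d}$, and put $s_k=k/\ell_k\to0$. Write $U_k[\psi_i]$ for the solution of (7) with test functions $\psi_1,\dots,\psi_n$. By (1) and scaling, the left side in (b) equals $\int w_k(x)\,dx$, where
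$$w_k(x)=U_k[\varphi_i(s_k\,\cdot)](T,x/s_k),\qquad 0\le w_k(x)\le\sum_iS_{s_k^2t_i}\varphi_i(x)\le Ce^{-\lambda|x|}.$$
By dominated convergence, it suffices to show that $w_k(x)\to w(T,x)$ in probability for each $x$. By translation invariance of the medium, $w_k(x)$ has the same law as $U_k[\varphi_i(x+s_k\,\cdot)](T,0)$.

The map $(\psi_i)\mapsto U_k[\psi_i](T,0)$ is the log-Laplace functional of an infinitely divisible family of random measures. It is therefore monotone and subadditive, so
$$\big|U_k[\psi_i](T,0)-U_k[\psi_i'](T,0)\big|\le U_k\big[|\psi_i-\psi_i'|\big](T,0)\le\sum_iS_{t_i}|\psi_i-\psi_i'|(0).$$
Take $\psi_i=\varphi_i(x+s_k\,\cdot)$ and $\psi'_i=\varphi_i(x)\chi_0(\cdot/R)$, with $\chi_0$ as in Lemma 7. The right side tends to $0$ as $k\to\infty$ and then $R\to\infty$.

By (a) with $\mu=\delta_0$, $U_k[\psi_i'](T,0)$ converges almost surely to $U[\psi'_i](T,0)$, where $U[\psi_i']$ solves (4) with $\sigma=1$. The function $w(\cdot,x)$ is the spatially constant solution of the same equation with constant test functions $\varphi_i(x)$. Apply Lemma 5(a) to the difference of these two solutions, with both signs, between consecutive times $T-t_i$. This gives
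$$\big|U[\psi_i'](T,0)-w(T,x)\big|\le\sum_iS_{t_i}|\psi_i'-\varphi_i(x)|(0).$$
The right side tends to $0$ as $R\to\infty$, which completes the proof. ∎

## References

1. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
2. D. Cioranescu, F. Murat, Un terme étrange venu d'ailleurs, in *Nonlinear Partial Differential Equations and their Applications, Collège de France Seminar II*, Pitman, 1982.
3. D. A. Dawson, Measure-valued Markov processes, *Lecture Notes in Math.* 1541, Springer, 1993, 1–260.
4. D. A. Dawson, K. Fleischmann, L. G. Gorostiza, Stable hydrodynamic limit fluctuations of a critical branching particle system in a random medium, *Ann. Probab.* 17 (1989), 1083–1117.
5. D. A. Dawson, K. Fleischmann, P. Mörters, Strong clumping of super-Brownian motion in a stable catalytic medium, *Ann. Probab.* 30 (2002), 1990–2045.
6. K. Fleischmann, P. Mörters, V. Wachtel, Hydrodynamic limit fluctuations of super-Brownian motion with a stable catalyst, *Electron. J. Probab.* 11 (2006), 723–767. Numbering follows arXiv:math/0508368.
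7. L. L. Foldy, The multiple scattering of waves I, *Phys. Rev.* 67 (1945), 107–119.
8. A. Giunti, R. Höfer, J. J. L. Velázquez, Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes, arXiv:1803.10214.
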